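# A short proof of tightness for the rescaled two-dimensional uniform spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barlow, Croydon and Kumagai proved that the uniform spanning tree of $\mathbb Z^2$, with its intrinsic metric, counting measure and planar embedding, is tight under rescaling. We give a short proof of this theorem. Like the original, it starts from the estimates of Barlow and Masson for a single intrinsic ball. The passage from one ball to all balls, which was the main difficulty, is made using only translation invariance and the Cauchy–Schwarz inequality. The same argument gives sharper uniform volume bounds for the scaling limit, and a modulus of continuity for its embedding.

## 1. Introduction

The uniform spanning tree (UST) of $\mathbb Z^2$ was constructed by Pemantle [Pem]. Its branches are loop-erased random walks, from which the whole tree can be built by Wilson's algorithm [Wil]. Scaling limits of the branches, as subsets of the plane, were studied in [ABNW, Sch, LSW]. The expected length of a branch run to Euclidean distance $r$ is of order $r^{5/4}$ [Ken, Law], and Barlow and Masson [BM] obtained tail bounds for the volume and Euclidean size of the intrinsic ball about a given vertex. Building on these, Barlow, Croydon and Kumagai [BCK] proved tightness of the tree together with its metric, measure and embedding. Holden and Sun [HS] later extended their result to convergence.

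In this paper we give a new proof of the tightness theorem. To state it, let $\mathcal U$ be the UST on $\mathbb Z^2$, and $\mathbf P$ its law, which is translation invariant. We regard $\mathcal U$ as a real tree in which each edge is a segment of length one. Write $d_{\mathcal U}$ for its metric, $\mu_{\mathcal U}$ for counting measure on the vertices, and $\phi_{\mathcal U}:\mathcal U\to\mathbb R^2$ for the map that fixes the vertices and is linear on edges. Set
$$\kappa:=\frac54,\qquad d_f:=\frac2\kappa=\frac85,\qquad \mathcal U_\delta:=(\mathcal U,\delta^\kappa d_{\mathcal U},\delta^2\mu_{\mathcal U},\delta\phi_{\mathcal U},0).$$
Then $\mathcal U_\delta$ is a random element of the space $(\mathbb T,\Delta)$ of measured, rooted spatial trees, whose definition is recalled in Section 3. Denote its law by $\mathbf P_\delta$.

**Theorem 1.1** ([BCK], Theorem 1.1). *The family $(\mathbf P_\delta)_{\delta\in(0,1)}$ is tight on $(\mathbb T,\Delta)$.*

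The estimates of [BM] concern one ball, whereas tightness requires control of all small balls at once. A union bound over their centres loses a factor of order $\delta^{-2}$. In [BCK] this is overcome by showing that a fine Euclidean net is also a net for $d_{\mathcal U}$. That takes a chain of arguments with Wilson's algorithm and Beurling's estimate, including a comparison of $d_{\mathcal U}$ with a third metric (Lemmas 2.3–2.7 and Propositions 2.8–2.10 there). The later paper [BCK2] builds on those results, and the three-dimensional theory of [ACHS] also proceeds through Wilson's algorithm.

Here that chain is replaced by Proposition 2.2. We bound the minimum of a stationary field over a ball by its root mean square, at a cost that depends on the smallest volume of a ball. Taking the field to be the reciprocal of the volume then gives a recursion $u(2r)\le c\sqrt{u(r)}$ for this cost, which is therefore bounded. The only estimates we import are two of the single-ball bounds from which [BCK] also starts.

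The closest earlier argument is the bootstrap of Archer, Nachmias and Shalev ([ANS], Section 3.1) for high-dimensional USTs. They observe that if a ball has small volume, then either the concentric ball of half the radius is smaller still, or many vertices are centres of small balls. Our recursion is a moment form of their observation. The role of lower volume bounds in Gromov–Hausdorff-type convergence is explained in [ALW]; see [BRH], Section 6.1, for a recent use with a spatial embedding.

For a tree $\mathcal T=(\mathcal T,d_{\mathcal T},\mu_{\mathcal T},\phi_{\mathcal T},\rho_{\mathcal T})$, write $B_{\mathcal T}(x,r)$ for the closed ball, and $\mathcal T^{(R)}:=B_{\mathcal T}(\rho_{\mathcal T},R)$. Proposition 2.2 also gives the following bounds.

**Theorem 1.2.** *There is a constant $c$ with the following property. Suppose that $\delta_n\to0$ and $\mathbf P_{\delta_n}\to\tilde{\mathbf P}$. Then, $\tilde{\mathbf P}$-a.s., for every $R$ there exists $r_0>0$ such that, for all $x\in\mathcal T^{(R)}$ and $r\in(0,r_0)$,*
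$$c^{-1}r^{d_f}(\log r^{-1})^{-9}\le\mu_{\mathcal T}(B_{\mathcal T}(x,r))\le c\,r^{d_f}(\log r^{-1})^{12/5},$$
$$\operatorname{diam}\phi_{\mathcal T}(B_{\mathcal T}(x,r))\le c\,r^{4/5}(\log r^{-1})^{6/5}.$$
*In particular, $\mu_{\mathcal T}$ has full support and no atoms, and $\mathcal T$ has Hausdorff dimension $8/5$.*

The logarithmic exponents in the volume bounds of [BCK], Theorem 1.3(b)(ii), are $-80$ and $80$.

The principal application of tightness in [BCK] was to the simple random walk $X^{\mathcal U}$ on $\mathcal U$, started at $0$ and interpolated linearly. This application can now be obtained from a general theorem of Croydon [Cro], whose hypotheses follow quickly from our estimates.

**Corollary 1.3** ([BCK], Theorem 1.4(b)). *In the setting of Theorem 1.2, let $X^{\mathcal T}$ be Brownian motion on $(\mathcal T,d_{\mathcal T},\mu_{\mathcal T})$ started at the root. The annealed laws of $(\delta_nX^{\mathcal U}_{\delta_n^{-13/4}t})_{t\ge0}$ converge weakly on $C(\mathbb R_+,\mathbb R^2)$ to the annealed law of $\phi_{\mathcal T}(X^{\mathcal T})$.*

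We do not revisit the topological description of the limit or the heat kernel estimates in [BCK].

Section 2 contains the probabilistic argument and Section 3 a deterministic compactness criterion. They are combined in Section 4 to prove Theorem 1.1. Theorem 1.2 and Corollary 1.3 are proved in Sections 5 and 6. The letters $c,c_i$ denote deterministic constants in $(0,\infty)$, whose values may differ between occurrences.

## 2. Uniform UST estimates

For any point $x\in\mathcal U$, not necessarily a vertex, write
$$B(x,r):=B_{\mathcal U}(x,r),\qquad V(x,r):=\mu_{\mathcal U}(B(x,r)),\qquad D(x,r):=\operatorname{diam}\phi_{\mathcal U}(B(x,r)).$$
Note that $V(x,r)\ge1$ when $r\ge1$. We use the following known result.

**Theorem 2.1** ([BM], Theorems 1.1(a) and 1.2, with [Law]). *For all $r,\lambda\ge1$,*
$$\mathbf P\big(V(0,r)\le\lambda^{-1}r^{d_f}\big)\le c_1e^{-c_2\lambda^{1/9}},\qquad \mathbf P\big(D(0,r)\ge\lambda r^{1/\kappa}\big)\le c_1e^{-c_2\lambda^{5/6}}.$$

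In [BM] these bounds are written in terms of the growth function $G$ of loop-erased random walk, which satisfies $G(s)\asymp s^\kappa$ by [Law] (see also [Bar], Corollary 3.15). The first appears with $G^{-1}(r)^2$ in place of $r^{d_f}$. The second appears as the bound $c_1e^{-c_2\theta^{2/3}}$, for $s,\theta\ge1$, on the probability that $B(0,G(s)/\theta)$ contains a vertex of Euclidean norm greater than $s$. For large $\lambda$, taking $s=\lambda r^{1/\kappa}/5$ and $\theta=G(s)/r$ gives the form above.

Write $\|\cdot\|_p$ for the norm in $L^p(\mathbf P)$. Since $V(0,r)\le(D(0,r)+1)^2$, Theorem 2.1 gives, for every $p\in[1,\infty)$ and $r\ge1$,
$$\|V(0,r)^{-1}\|_p\le c_pr^{-d_f},\qquad\|D(0,r)\|_p\le c_pr^{1/\kappa},\qquad\|V(0,r)\|_p\le c_pr^{d_f}.\tag{2.1}$$

By a *stationary field* we mean a family $f(y)=F(\mathcal U-y)$, $y\in\mathbb Z^2$, where $F$ is nonnegative and measurable. For $R,r\ge1$, set
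$$M(R,r):=\sup_{x\in B(0,R)}\frac1{V(x,r)},\qquad f^*(R,r):=\sup_{x\in B(0,R)}\ \min_{y\in B(x,r)\cap\mathbb Z^2}f(y).$$
The next result is the key step.

**Proposition 2.2.** *There is a constant $c$ such that, for all $1\le r\le R$ and every stationary field $f$,*
$$\mathbf E\,M(R,r)\le c\,R^{d_f}r^{-2d_f},\tag{2.2}$$
$$\mathbf E\,f^*(R,r)\le c\,(R/r)^{d_f}\|f(0)\|_4.\tag{2.3}$$

*Proof.* Fix $R$, and put
$$u(r):=R^{-d_f}r^{2d_f}\,\mathbf E\,M(R,r),\qquad S:=\sum_{y\in B(0,2R)\cap\mathbb Z^2}f(y)^2.$$
Let $1\le r\le R$. If $x\in B(0,R)$, then $B(x,r)\subseteq B(0,2R)$, and so
$$V(x,r)\min_{y\in B(x,r)\cap\mathbb Z^2}f(y)^2\le S.$$
Hence $f^*(R,r)\le(M(R,r)\,S)^{1/2}$. Translating the $y$th term of $S$ by $-y$ (this is the mass-transport principle; see [LP], Chapter 8), and then using (2.1), we find
$$\mathbf E\,S=\sum_{y\in\mathbb Z^2}\mathbf E\big[f(0)^2\mathbf 1_{\{d_{\mathcal U}(-y,0)\le2R\}}\big]=\mathbf E\big[f(0)^2V(0,2R)\big]\le cR^{d_f}\|f(0)\|_4^2.$$
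By the Cauchy–Schwarz inequality,
$$\mathbf E\,f^*(R,r)\le c\sqrt{u(r)}\,(R/r)^{d_f}\|f(0)\|_4.\tag{2.4}$$
Both claims will therefore follow once we bound $u$.

Take $f(y)=1/V(y,r)$. If $y\in B(x,r)$, then $B(y,r)\subseteq B(x,2r)$, so that $1/V(x,2r)\le f(y)$. Thus $M(R,2r)\le f^*(R,r)$. Since $\|f(0)\|_4\le cr^{-d_f}$ by (2.1), inequality (2.4) gives
$$u(2r)\le c_3\sqrt{u(r)},\qquad1\le r\le R,$$
where $c_3$ does not depend on $R$, and we may assume $c_3\ge4$. For $r\in[1,2]$ we have $M(R,r)\le1$, and so $u(r)\le2^{2d_f}\le c_3^2$. By induction over dyadic intervals, $u\le c_3^2$ on $[1,R]$. $\square$

For a spatial tree $\mathcal T$, let $N_{\mathcal T}(R,r)$ be the least number of closed balls of radius $r$ that cover $\mathcal T^{(R)}$, and let
$$\omega_{\mathcal T}(R,r):=\sup\big\{|\phi_{\mathcal T}(x)-\phi_{\mathcal T}(y)|:\ x,y\in\mathcal T^{(R)},\ d_{\mathcal T}(x,y)\le r\big\}.$$

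**Corollary 2.3.** *Let $\delta\in(0,1]$, $R\ge1$ and $0<r\le R$. For $\mathcal T=\mathcal U_\delta$,*
$$\mathbf E\,\mu_{\mathcal T}(\mathcal T^{(R)})\le cR^{d_f},\qquad\mathbf E\big[N_{\mathcal T}(R,r)^{1/2}\big]\le c(R/r)^{d_f},\qquad\mathbf E\big[\omega_{\mathcal T}(R,r)^3\big]\le cR^{d_f}r^{1/\kappa}.$$

*Proof.* Since $\kappa d_f=2$, each inequality for $(\delta,R,r)$ is the same as that for $(1,\delta^{-\kappa}R,\delta^{-\kappa}r)$. We may therefore take $\delta=1$. The first inequality is then part of (2.1).

Suppose $r\ge2$, and choose a maximal subset of $B(0,R)$ whose points are at mutual distances greater than $r$. The balls of radius $r$ about these points cover $B(0,R)$. Those of radius $r/2$ are disjoint and lie in $B(0,2R)$. Hence
$$N_{\mathcal U}(R,r)\le V(0,2R)\,M(R,r/2),$$
and the second inequality follows from Cauchy–Schwarz, (2.1) and (2.2).

For the third, take $f(y)=D(y,2r)^3$. If $y\in B(x,r)$, then $B(x,r)\subseteq B(y,2r)$, and so $\omega_{\mathcal U}(R,r)^3\le f^*(R,r)$. By (2.1) and (2.3),
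$$\mathbf E\big[\omega_{\mathcal U}(R,r)^3\big]\le c(R/r)^{d_f}r^{3/\kappa}=cR^{d_f}r^{1/\kappa}.$$

Finally, suppose $r<2$. The ball $B(0,R)$ is a union of at most $4V(0,R)$ segments of length at most one, so $1\le N_{\mathcal U}(R,r)\le12V(0,R)/r$. Also $\omega_{\mathcal U}(R,r)\le r$. These bounds suffice, since $r^{-1}\le2r^{-d_f}$ and $r^3\le8r^{1/\kappa}$. $\square$

## 3. Compactness for spatial trees

We first recall the space defined in [BCK], Section 3. An element of $\mathbb T$ consists of a complete, locally compact real tree $(\mathcal T,d_{\mathcal T})$, a locally finite Borel measure $\mu_{\mathcal T}$, a continuous map $\phi_{\mathcal T}:\mathcal T\to\mathbb R^2$ and a root $\rho_{\mathcal T}$. Two elements are identified if an isometry between them preserves all these data. By the Hopf–Rinow theorem such trees are proper, that is, their closed balls are compact.

For compact trees, set
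$$\Delta_c(\mathcal T,\mathcal T'):=\inf\Big\{d_P^Z(\mu_{\mathcal T},\mu_{\mathcal T'})+\sup_{(x,x')\in\mathcal C}\big(d_Z(x,x')+|\phi_{\mathcal T}(x)-\phi_{\mathcal T'}(x')|\big)\Big\}.$$
The infimum is over isometric embeddings of both trees in a metric space $Z$, and over correspondences $\mathcal C$ between them that contain the pair of roots; $d_P^Z$ is the Prohorov distance. The metric on $\mathbb T$ is
$$\Delta(\mathcal T,\mathcal T'):=\int_0^\infty e^{-R}\big(1\wedge\Delta_c(\mathcal T^{(R)},\mathcal T'^{(R)})\big)\,dR,$$
where each ball carries the restricted measure and map.

The following Arzelà–Ascoli criterion corresponds to [BCK], Lemma 3.5. We include a proof by the standard argument.

**Lemma 3.1.** *Let $\mathcal A\subseteq\mathbb T$ consist of trees with $\phi_{\mathcal T}(\rho_{\mathcal T})=0$. Suppose that, for all $R,r>0$, the quantities $\mu_{\mathcal T}(\mathcal T^{(R)})$ and $N_{\mathcal T}(R,r)$ are bounded on $\mathcal A$. Suppose also that, for every $R$,*
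$$w(R,r):=\sup_{\mathcal T\in\mathcal A}\omega_{\mathcal T}(R,r)\to0\qquad\text{as }r\to0.$$
*Then $\mathcal A$ is relatively compact.*

*Proof.* Take a sequence $(\mathcal T_n,d_n,\mu_n,\phi_n,\rho_n)$ in $\mathcal A$. We pass to subsequences without changing notation.

*The tree.* Gromov's compactness theorem ([Gro], Section 6; see also [BBI], Section 8.1) applies to pointed proper spaces whose covering numbers are uniformly bounded for each $R$ and $r$. Along a subsequence, it gives a pointed proper space $(\mathcal T,\rho)$, numbers $\varepsilon_n\to0$, and metrics on $\mathcal T\sqcup\mathcal T_n$ extending the given ones, with two properties. The roots are within $\varepsilon_n$ of each other, and the ball of radius $1/\varepsilon_n$ about the root of either space lies within $\varepsilon_n$ of the other space.

Glue these unions along $\mathcal T$ to form one metric space $Z$. Every point of $\mathcal T$ is a limit of points $x_n\in\mathcal T_n$. Conversely, every bounded sequence of points from distinct $\mathcal T_n$ has a subsequence converging to a point of $\mathcal T$. In particular, $Z$ is proper. Moreover, $\mathcal T$ inherits the existence of midpoints and the four-point condition, and so is a real tree ([Eva], Chapter 3). Since its open balls are dense in its closed balls, $\mathcal T_n^{(R)}\to\mathcal T^{(R)}$ in Hausdorff distance for every $R>0$.

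*The measure.* The $\mu_n$ are uniformly bounded on each compact subset of $Z$. A subsequence thus converges vaguely to a locally finite measure $\mu$, which is carried by $\mathcal T$. For all but countably many $R$, the sphere of radius $R$ about $\rho$ is $\mu$-null. For these $R$, since $\rho_n\to\rho$, the restrictions of $\mu_n$ to $\mathcal T_n^{(R)}$ converge weakly to that of $\mu$ to $\mathcal T^{(R)}$.

*The map.* Subdividing the path from the root shows that $|\phi_n|\le\lceil R/r\rceil w(R,r)$ on $\mathcal T_n^{(R)}$, and this bound is finite for small $r$. Choose a dense sequence $(z^i)$ in $\mathcal T$, and points $z_n^i\in\mathcal T_n$ with $z_n^i\to z^i$. By a diagonal argument, we may assume that $\phi(z^i):=\lim_n\phi_n(z_n^i)$ exists for each $i$. If $z^i,z^j\in\mathcal T^{(R)}$ are at distance less than $r$, then $|\phi(z^i)-\phi(z^j)|\le w(R+1,r)$. So $\phi$ extends continuously to $\mathcal T$, with the same bound.

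*Convergence.* Fix $R$ as in the construction of the measure. Let $\eta_n$ be the sum of $d_Z(\rho_n,\rho)$ and the Hausdorff distance between $\mathcal T_n^{(R)}$ and $\mathcal T^{(R)}$. The pairs in $\mathcal T_n^{(R)}\times\mathcal T^{(R)}$ at distance at most $\eta_n$ form a correspondence $\mathcal C_n$ containing the roots. Comparing with a finite $r/2$-net of $\mathcal T^{(R)}$ chosen from the $z^i$ gives
$$\limsup_{n\to\infty}\sup_{(x,x')\in\mathcal C_n}|\phi_n(x)-\phi(x')|\le2w(R+1,r)$$
for every $r>0$. Hence $\Delta_c(\mathcal T_n^{(R)},\mathcal T^{(R)})\to0$, and dominated convergence gives $\Delta(\mathcal T_n,\mathcal T)\to0$. $\square$

## 4. Tightness of the rescaled UST

*Proof of Theorem 1.1.* For $\Lambda\ge1$, let $\mathcal A_\Lambda$ be the set of trees with $\phi_{\mathcal T}(\rho_{\mathcal T})=0$ such that, for all integers $j,k\ge1$,
$$\mu_{\mathcal T}(\mathcal T^{(k)})\le\Lambda k^3,\qquad N_{\mathcal T}(k,2^{-j})^{1/2}\le\Lambda k^34^j,\qquad\omega_{\mathcal T}(k,2^{-j})^3\le\Lambda k^32^{-2j/5}.$$
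By Lemma 3.1, the closure of $\mathcal A_\Lambda$ is compact. By Corollary 2.3 and Markov's inequality, for every $\delta\in(0,1)$,
$$\mathbf P(\mathcal U_\delta\notin\mathcal A_\Lambda)\le\frac c\Lambda\sum_{k\ge1}k^{-7/5}\Big(1+2\sum_{j\ge1}2^{-2j/5}\Big)\le\frac{c_1}\Lambda.$$
Since $\Lambda$ is arbitrary, the theorem follows. $\square$

**Remark 4.1.** The proof applies unchanged to any translation invariant random spanning tree of $\mathbb Z^2$ that satisfies the first bound of (2.1) with $p=4$ and the second with $p=12$.

## 5. Properties of subsequential limits

For the rest of the paper, suppose that $\delta_n\to0$ and $\mathbf P_{\delta_n}\to\tilde{\mathbf P}$. By Skorohod's representation theorem, we may take copies $\mathcal T_n$ of $\mathcal U_{\delta_n}$ that converge almost surely to a tree $\mathcal T$ with law $\tilde{\mathbf P}$. We write $B_n,\mu_n,\phi_n$ for the balls, measure and map of $\mathcal T_n$. To prove Theorem 1.2, we apply (2.3) to an exponential of the quantities of interest.

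*Proof of Theorem 1.2.* For any spatial tree $\mathcal T$, writing $B=B_{\mathcal T}(x,r)$, set
$$\xi_{\mathcal T}(x,r):=\max\bigg\{\Big(\frac{r^{d_f}}{\mu_{\mathcal T}(B)}\Big)^{1/9},\ \Big(\frac{\mu_{\mathcal T}(B)}{r^{d_f}}\Big)^{5/12},\ \Big(\frac{\operatorname{diam}\phi_{\mathcal T}(B)}{r^{1/\kappa}}\Big)^{5/6}\bigg\}.$$
Then $\xi_{\mathcal U_\delta}(x,r)=\xi_{\mathcal U}(x,\delta^{-\kappa}r)$. By Theorem 2.1 and the inequality $V\le(D+1)^2$, there exists $a>0$ such that
$$\sup_{r\ge1}\mathbf E\,e^{4a\xi_{\mathcal U}(0,r)}<\infty.$$
Fix $R\ge1$ and $r\in(0,1]$, and define
$$Y(R,r):=\liminf_{n\to\infty}\ \sup_{x\in\mathcal T_n^{(R+1)}}\ \min_y\ \exp\Big(a\big(\xi_{\mathcal T_n}(y,r/2)\vee\xi_{\mathcal T_n}(y,2r)\big)\Big),$$
where $y$ ranges over the vertices in $B_n(x,r/4)$. By (2.3) and Fatou's lemma,
$$\mathbf E\,Y(R,r)\le c(R/r)^{d_f}.\tag{5.1}$$

Since $\Delta(\mathcal T_n,\mathcal T)\to0$, there are $s_n\in[R+4,R+5]$ and $\varepsilon_n\to0$ with $\Delta_c(\mathcal T_n^{(s_n)},\mathcal T^{(s_n)})<\varepsilon_n$. Choose embeddings and correspondences that realise this bound. Let $x\in\mathcal T^{(R)}$ correspond to $x_n$. For large $n$ we have $x_n\in\mathcal T_n^{(R+1)}$, and every $y\in B_n(x_n,r/4)$ satisfies
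$$\mu_n(B_n(y,r/2))-\varepsilon_n\le\mu_{\mathcal T}(B_{\mathcal T}(x,r))\le\mu_n(B_n(y,2r))+\varepsilon_n,$$
$$\operatorname{diam}\phi_{\mathcal T}(B_{\mathcal T}(x,r))\le\operatorname{diam}\phi_n(B_n(y,2r))+2\varepsilon_n.$$
Doubling or halving $r$ changes each of the three normalising factors in $\xi$ by a factor of at most two. It follows that
$$\sup_{x\in\mathcal T^{(R)}}\xi_{\mathcal T}(x,r)\le\frac2a\log Y(R,r).$$

By (5.1) and the Borel–Cantelli lemma, almost surely, for each integer $R$ we have $Y(R,2^{-j})\le4^j$ for all large $j$. This proves the stated bounds for $r=2^{-j}$, and monotonicity extends them to all small $r$.

The volume bounds show that $\mu_{\mathcal T}$ has full support and no atoms. The upper bound gives $\dim_H\mathcal T\ge d_f$ by the mass distribution principle. The lower bound gives $N_{\mathcal T}(R,r)\le r^{-d_f-o(1)}$ as $r\to0$, by the packing argument of Corollary 2.3, and so $\dim_H\mathcal T\le d_f$. $\square$

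## 6. Scaling of the simple random walk

We first state the result of [Cro] that we need. It concerns proper resistance metric spaces with regular resistance forms, each carrying a root $\rho$, a locally finite measure of full support and a continuous map into $\mathbb R^2$. Write $\mathrm{Res}(R)$ for the effective resistance between $\rho$ and the points at distance at least $R$ from it. The spaces are required to be recurrent, which is equivalent to $\mathrm{Res}(R)\to\infty$. They are given the spatial Gromov–Hausdorff-vague topology, in which convergence means $\Delta_c$-convergence of the balls of almost every radius about the root.

Theorem 7.2 of [Cro] states that if random spaces of this kind converge in distribution, and
$$\lim_{R\to\infty}\liminf_{n\to\infty}\mathbf P(\mathrm{Res}_n(R)\ge\lambda)=1\qquad\text{for every }\lambda>0,\tag{6.1}$$
then the annealed laws of the associated processes, started at the roots and mapped into $\mathbb R^2$, converge weakly on $D(\mathbb R_+,\mathbb R^2)$.

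The metric of a complete, locally compact real tree is the resistance metric of the regular form $\int|\nabla h|^2$, the integral being with respect to length [Kig, AEW]. The process associated with this form and the measure $2\mu_{\mathcal T}$ is the Brownian motion $X^{\mathcal T}$.

*Proof of Corollary 1.3.* Give the vertex set of $\mathcal T_n$ the induced metric and the measure $\delta_n^2\deg$. The associated process is simple random walk jumping at rate $\delta_n^{-\kappa-2}=\delta_n^{-13/4}$. Each vertex other than $0$ can be paired with its edge towards $0$. Hence the degree measure arises from $2\mu_{\mathcal U}$ by deleting the atom at $0$ and moving mass through distance at most one. These discrete spaces therefore converge to $(\mathcal T,d_{\mathcal T},2\mu_{\mathcal T},\phi_{\mathcal T},\rho_{\mathcal T})$, whose measure has full support by Theorem 1.2.

We next bound the resistance. In any tree of $\mathbb T$, let $z_1,\dots,z_m$ be the distinct midpoints of the paths of length $R$ from the root. Paths with different midpoints have endpoints more than $R$ apart, so $m\le N(R,R/2)$. Let $h$ increase linearly from $0$ to $1$ along each path from the root to a $z_i$, and extend it to be constant on each branch off these paths. Then $h=1$ at distance $R$ or more from the root, and its energy is at most $2m/R$. Thus
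$$\mathrm{Res}(R)\ge\frac R{2N(R,R/2)}.$$
The same bound holds on the vertex set of $\mathcal T_n$, since restricting $h$ to the vertices does not increase its energy. By Corollary 2.3,
$$\mathbf P(\mathrm{Res}_n(R)<\lambda)\le c(\lambda/R)^{1/2},\qquad R\ge1,$$
which gives (6.1). Since $N_{\mathcal T}(R,R/2)\le\liminf_nN_{\mathcal T_n}(2R,R/4)$, Fatou's lemma gives the same estimate for $\mathcal T$. As $\mathrm{Res}(R)$ is nondecreasing, $\mathcal T$ is almost surely recurrent. The discrete trees are recurrent because they are subgraphs of $\mathbb Z^2$.

Croydon's theorem now gives convergence of the continuous-time walks. The limit has continuous paths, so the functional law of large numbers for the Poisson clock transfers this convergence to the interpolated discrete-time walks in $C(\mathbb R_+,\mathbb R^2)$. $\square$
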